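\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\NR}{\mathrm{NR}}

\title{Grading on a Curve:\\ A Short Proof of the Midterm Review Ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{cklt2026} show that when pay is capped, an optimal interim review sorts performance into at most four ordered outcomes. This paper gives a short, direct proof. Any review policy can be regraded on a curve at no cost to the principal and with no gain to a shirker. This leaves only three cutoffs to choose, and finite cutoffs that coincide can be profitably pulled apart. The proof needs no Lagrange multiplier and has no knife-edge case. The inequality behind it also gives a brief proof that review is harmful under a loose cap, with an explicit bound on the cap.
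\end{abstract}

\onehalfspacing

\section{Introduction}

An employer who cannot pay a large bonus has other ways to respond to an interim evaluation. She can dismiss the employee, retain him under a harder or softer target, or pay him and excuse him from further work. Which response should follow which score?

\citet{cklt2026}, henceforth CKLT, answer this question in a two-phase model of moral hazard with Gaussian output. Their main structural result, Proposition~2 of their paper, is that an optimal policy is an \emph{incentive ladder}. As the score rises, the agent moves from unpaid dismissal to a difficult standard, then to an easy standard, and finally to the maximal payment with no more work. The top rungs may go unused, but finite cutoffs are distinct.

The first result of this paper is a simpler proof of that theorem. It has three steps. Every review policy can be viewed as awarding the four rungs with certain probabilities. Awarding them with the same overall probabilities under work, but in order of the score, preserves the principal's payoff and weakly lowers a shirker's. An optimum then exists because three cutoffs range over a compact set. Finally, two equal finite cutoffs can be pulled apart so that production rises at first order while the agent's expected rent does not change at first order, whether he works or shirks.

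The second result concerns the value of review. CKLT prove that above some finite cap, review is strictly harmful at every date (their Proposition~5). They use a sequence argument and Gaussian tail estimates. One more application of the inequality behind the ladder replaces that argument and gives a sufficient cap in closed form.

\paragraph{Related Literature}

The paper draws on three lines of work: the analysis of the ladder, monotone statistical decisions, and the reuse of incentives across periods.

First, the model, the theorem, and the reduction of continuation contracts to rent--surplus pairs are due to CKLT, whose proof is the only earlier one I know. They obtain a Kuhn--Tucker multiplier for the infinite-dimensional menu problem and show that it is positive outside a knife-edge case (their Lemma~B.1). They then maximize the Lagrangian score by score, order the breakpoints of an upper envelope, and invert a shadow-value index to find the cutoffs. The knife edge receives a separate argument. None of these steps is needed here. I keep their single-phase analysis, reproving what I use, and the strict feasibility that serves as their Slater condition. Their approach has a benefit that mine lacks: it expresses the cutoffs through the multiplier, which they use to study timing. I do not revisit their timing or tight-cap results.

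Second, the sorting step is classical in statistics. Its underlying inequality is that of \citet{np1933}. Replacing a decision rule by a monotone rule with matching action probabilities is the idea behind the complete class theorem of \citet{kr1956}; \citet{bcs1976} give a strict version. In static contracting, \citet{innes1990} derives cutoff contracts from two-sided payment limits, \citet{jks2008} treat general payment bounds, and \citet{str2023} relate minimum-budget contracts to hypothesis tests. What I add is the observation that the review problem can be sorted in this way, and the perturbation that separates the cutoffs.

Third, \citet{os2012} show how second-period incentives reward first-period effort under limited liability. That withholding interim information can make incentives cheaper is familiar from \citet{amp1991} and \citet{lmp2002}. The loose-cap argument applies this idea while accounting for the output lost when a review stops the project.

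\paragraph{Organization}
Section~\ref{sec:env} states the model and Section~\ref{sec:phase} collects the single-phase facts. Section~\ref{sec:fixed} states and proves the ladder theorem. Section~\ref{sec:value} treats loose caps, and Section~\ref{sec:conclusion} concludes. All other proofs are in the Appendix.

\section{Environment}\label{sec:env}

The setting is that of CKLT. A principal and an agent, both risk neutral, interact on $[0,T]$. A review at date $\tau\in(0,T)$ creates two phases, of lengths $\tau$ and $h=T-\tau$. At the start of each phase the agent privately decides whether to work ($a=1$) or shirk ($a=0$) for its whole duration. A phase of length $t$ costs him $act$, where $c\in(0,1)$, and yields output distributed $N(at,t)$. Noise is independent across phases.

First-phase output $X$, the \emph{review score}, becomes public before the second decision. Second-phase output $Y$ becomes public at $T$. The principal commits to a measurable payment $w(X,Y)\in[0,M]$ and keeps the output. The agent's outside option is zero, and he works when indifferent. Without a review there is a single phase of length $T$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

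\begin{assumption}[Implementable effort]\label{as:cap}
The cap satisfies $M\bigl[2\Phi(\sqrt T/2)-1\bigr]\geq cT$.
\end{assumption}

This says that work can be induced without a review. It is implied by Assumption~4 of CKLT, which also requires that inducing work be profitable.

\section{Contracting within one phase}\label{sec:phase}

\subsection{Threshold rules}

Consider a stretch of time of length $t$ with total output $Z$. Subscripts $1$ and $0$ on $\Prb$ and $\E$ refer to working and shirking throughout it. The shirk-to-work likelihood ratio is $\ell_t(Z)$, where
\[
\ell_t(z)=\exp(t/2-z)
\]
is strictly decreasing. This remains true for the whole horizon when both $X$ and $Y$ are observed, because $\ell_\tau(x)\ell_h(y)=\ell_T(x+y)$.

\begin{lemma}[Neyman--Pearson]\label{lem:np}
Let $\psi$ be a measurable function of the observations with values in $[0,1]$, and let $\psi^k=\ind_{\{Z\geq k\}}$.
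\begin{enumerate}
\item[(i)] For every finite $k$, $\ \E_0[\psi-\psi^k]\geq\ell_t(k)\,\E_1[\psi-\psi^k]$.
\item[(ii)] There is a unique $k\in[-\infty,\infty]$ with $\E_1[\psi^k]=\E_1[\psi]$, and it satisfies $\E_0[\psi^k]\leq\E_0[\psi]$.
\end{enumerate}
Each inequality is strict unless $\psi=\psi^k$ almost surely.
\end{lemma}

A unit prize for clearing the bar $k$ supplies the incentive
\[
\Delta_t(k)=\Prb_1(Z\geq k)-\Prb_0(Z\geq k)
=\Phi\Bigl(\frac{k}{\sqrt t}\Bigr)-\Phi\Bigl(\frac{k-t}{\sqrt t}\Bigr).
\]
The derivative of $\Delta_t$ has the sign of $\ell_t-1$. Hence $\Delta_t$ rises strictly up to $t/2$ and falls strictly afterward, and it vanishes at $\pm\infty$.

\begin{lemma}\label{lem:slack}
Under Assumption~\ref{as:cap}, $M\Delta_t(t/2)>ct$ for every $t\in(0,T)$.
\end{lemma}

\subsection{The actions available at the review}

A continuation contract $w(x,\cdot)$ matters only through the agent's expected rent $r$ and the expected total surplus $s$. The pair $(r,s)$ is an \emph{action}, and it gives the principal $s-r$. Surplus is $S=(1-c)h>0$ if the agent works and zero otherwise.

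By Lemma~\ref{lem:slack}, the equation $M\Delta_h(b)=ch$ has two finite roots $b_E<b_D$, the \emph{easy} and \emph{difficult} standards. Paying $M$ for clearing either one leaves the agent indifferent about working, with rent
\[
r_j=M\Prb_1(Y\geq b_j)-ch=M\Prb_0(Y\geq b_j),\qquad j\in\{D,E\}.
\]
The last expression shows that $0<r_D<r_E<M$.

\begin{lemma}\label{lem:actions}
The set of feasible actions is
$\mathcal A=\bigl([0,M]\times\{0\}\bigr)\cup\bigl([r_D,r_E]\times\{S\}\bigr)$.
\end{lemma}

The endpoints of these two segments are the four \emph{rungs}: the bad stop $A_B=(0,0)$, difficult continuation $A_D=(r_D,S)$, easy continuation $A_E=(r_E,S)$, and the good stop $A_G=(M,0)$.

\section{A fixed review date}\label{sec:fixed}

\subsection{The ladder theorem}

A \emph{menu} is a measurable assignment of an action $(r(x),s(x))\in\mathcal A$ to each score $x$. The principal's payoff under first-phase work, and the agent's gain from that work, are
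\[
\Pi=\tau+\E_1[s(X)-r(X)],\qquad J=\E_1[r(X)]-\E_0[r(X)]-c\tau .
\]
A menu is \emph{obedient} if $J\geq0$. Participation then follows from $r\geq0$. Let $V^R(\tau)$ be the supremum of $\Pi$ over obedient menus, and call an obedient menu \emph{optimal} if it attains this value.

The \emph{ladder} with cutoffs $k_0\leq k_1\leq k_2$ in $[-\infty,\infty]$ is the menu
\[
x\longmapsto
\begin{cases}
A_B,& x<k_0,\\
A_D,& k_0\leq x<k_1,\\
A_E,& k_1\leq x<k_2,\\
A_G,& x\geq k_2.
\end{cases}
\]

\begin{proposition}[CKLT, Proposition 2]\label{prop:ladder}
Suppose Assumption~\ref{as:cap} holds and fix $\tau\in(0,T)$. Some ladder is an optimal menu. In every optimal ladder, $k_j<k_{j+1}$ whenever both cutoffs are finite, for $j=0,1$.
\end{proposition}

Thus four grades suffice, and better scores earn higher rents. The strict inequalities say that the agent never jumps over a rung as his score improves.

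\subsection{Deriving the ladder by sorting}\label{sec:proof}

The three steps up the ladder raise the agent's rent by the positive amounts
\[
\delta_0=r_D,\qquad \delta_1=r_E-r_D,\qquad \delta_2=M-r_E .
\]
The first step starts second-phase production and the last one ends it. Define a \emph{mixed menu} to be a triple of measurable functions $1\geq\psi_0(x)\geq\psi_1(x)\geq\psi_2(x)\geq0$, with
\begin{equation}\label{eq:layers}
r=\delta_0\psi_0+\delta_1\psi_1+\delta_2\psi_2,\qquad s=S(\psi_0-\psi_2).
\end{equation}
One may read $\psi_j(x)$ as the probability of climbing step $j$ after score $x$. Mixed menus form a convex set on which $\Pi$ and $J$ are affine and bounded. Ladders are the case $\psi_j=\ind_{\{x\geq k_j\}}$. Every menu has the form \eqref{eq:layers}: represent the action $(r,0)$ by $(r/M,r/M,r/M)$ and the action $(r,S)$ by $(1,(r-r_D)/\delta_1,0)$.

\begin{proof}[Proof of Proposition~\ref{prop:ladder}]
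\emph{Step 1: grade on a curve.} Given a mixed menu, define $k_j$ by $\Prb_1(X\geq k_j)=\E_1[\psi_j]$. These cutoffs are ordered because the $\psi_j$ are. By \eqref{eq:layers}, the resulting ladder has the same $\E_1[r]$ and $\E_1[s]$. By Lemma~\ref{lem:np}(ii), it has weakly smaller $\E_0[r]$. It therefore has the same $\Pi$ and weakly larger $J$.

\emph{Step 2: choose the cutoffs.} The ordered triples in $[-\infty,\infty]^3$ form a compact set on which $\Pi$ and $J$ are continuous. The ladder $k^\circ=(\tau/2,\tau/2,\tau/2)$ has
\[
J^\circ=M\Delta_\tau(\tau/2)-c\tau>0
\]
by Lemma~\ref{lem:slack}. So a best obedient ladder exists. By Step~1, no obedient mixed menu does better. In particular this ladder is an optimal menu, with payoff $V^R(\tau)$.

\emph{Step 3: separate equal cutoffs.} Suppose that two or more cutoffs of an optimal ladder equal a finite number $\kappa$, and let $i<j$ be the first and last of their indices. Lower $k_i$ by $\varepsilon/\delta_i$ and raise $k_j$ by $\varepsilon/\delta_j$. For small $\varepsilon>0$ the cutoffs remain ordered. Under either effort $a$, with $g_a$ the density of $X$, the expected rent changes by
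\[
\delta_i\int_{\kappa-\varepsilon/\delta_i}^{\kappa}g_a-\delta_j\int_{\kappa}^{\kappa+\varepsilon/\delta_j}g_a
=\varepsilon g_a(\kappa)-\varepsilon g_a(\kappa)+o(\varepsilon)=o(\varepsilon).
\]
Since $i=0$ or $j=2$, the production region $[k_0,k_2)$ expands, and $\E_1[s]$ rises by $\gamma\varepsilon+o(\varepsilon)$ for some $\gamma>0$. The new ladder thus has
\[
\Pi=V^R(\tau)+\gamma\varepsilon+o(\varepsilon),\qquad J\geq-\eta,\quad\text{where }0\leq\eta=o(\varepsilon).
\]
Mix it with the ladder $k^\circ$, putting weight $\eta/J^\circ$ on the latter. This restores obedience and changes $\Pi$ by only $o(\varepsilon)$. For small $\varepsilon$ the result is an obedient mixed menu that earns more than $V^R(\tau)$, contrary to Step~2.
\end{proof}

\subsection{On the lower rungs and uniqueness}

The proof of the theorem is now complete. The multiplier approach also shows, outside the knife edge $S=r_D$, that the two lowest rungs are used and that obedience binds. These conclusions can be reached directly as well, together with uniqueness.

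\begin{proposition}\label{prop:form}
Suppose Assumption~\ref{as:cap} holds and fix $\tau\in(0,T)$. Every optimal ladder has $k_0$ finite and $k_0<k_1$. If $S\neq r_D$, the optimal menu is unique up to a null set of scores and satisfies $J=0$.
\end{proposition}

When $S=r_D$, the principal is indifferent between $A_B$ and $A_D$. Any obedient menu that uses only these two actions is then optimal, whether or not it is monotone.

\section{The value of review under a loose cap}\label{sec:value}

By Lemma~\ref{lem:np}(ii), the cheapest way to induce work without a review is to pay $M$ when total output reaches $b$, the largest root of $M\Delta_T(b)=cT$. The principal then earns
\[
V^{\NR}=T-M\Prb_1(X+Y\geq b).
\]
The next result is Proposition~5 of CKLT with an explicit cap.

\begin{proposition}\label{prop:loose}
Fix $T>0$ and $c\in(0,1)$, and let
\[
\overline M(T,c)=\frac{cT}{\Delta_T\bigl(T/2-\log(1-c)\bigr)} .
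\]
If $M\geq\overline M(T,c)$, then $V^R(\tau)<V^{\NR}$ for every $\tau\in(0,T)$.
\end{proposition}

A contract with a review must still deter the agent from shirking in both phases. It can therefore lower the wage bill only by asking for less work. Each unit of work forgone loses one unit of output and saves at most $c/(1-\ell_T(b))$ in wages. The bound on $M$ makes this saving at most one.

The same comparison between $\ell_T(b)$ and $1-c$ appears in Lemma~C.1 of CKLT, where it concerns only the derivative of the review value at $T$. Proposition~\ref{prop:loose} shows that it rules out gains at all dates. In their example with $T=1.5$ and $c=0.6$, review can help at $M=2$ and cannot at $M=5$. The formula gives $\overline M\approx2.51$. I do not claim that this is the smallest sufficient cap.

\section{Conclusion}\label{sec:conclusion}

The incentive ladder follows from treating each of its three steps as a pass--fail test. A monotone likelihood ratio turns each test into a cutoff. Continuous densities and strict feasibility keep finite cutoffs apart, because the two middle rungs preserve production. Given the action set and a strictly obedient ladder, the proof of Proposition~\ref{prop:ladder} therefore applies to any review score with positive continuous densities on $\mathbb R$ and a strictly decreasing shirk-to-work likelihood ratio.

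\appendix
\numberwithin{equation}{section}
\part*{Appendix}

\section{Proofs for Section~\ref{sec:phase}}

\begin{proof}[Proof of Lemma~\ref{lem:np}]
The left side of (i) minus the right side is
\[
\E_1\bigl[(\psi-\psi^k)\bigl(\ell_t(Z)-\ell_t(k)\bigr)\bigr].
\]
Both factors are nonnegative when $Z<k$ and nonpositive when $Z\geq k$, and the second is almost surely nonzero. This proves (i) and its strict form. In (ii), $k$ exists and is unique because $\Prb_1(Z\geq k)$ decreases continuously and strictly from one to zero. If $k$ is finite, apply (i). Otherwise $\E_1[\psi]\in\{0,1\}$, so $\psi=\psi^k$ almost surely under both laws.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slack}]
The ratio $\Delta_t(t/2)/t=t^{-1/2}\int_{-1/2}^{1/2}\phi(u\sqrt t)\,du$ is strictly decreasing in $t$. By Assumption~\ref{as:cap} it is at least $c/M$ at $t=T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:actions}]
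A contract that induces shirking leaves rent $\E_0[w]\in[0,M]$, and constant payments attain all these values. A contract induces work when $\E_1[w]-\E_0[w]\geq ch$. By Lemma~\ref{lem:np}(ii), applied to $w/M$, some threshold contract $M\ind_{\{Y\geq k\}}$ then induces work and leaves the same rent. Such a threshold contract induces work exactly when $k\in[b_E,b_D]$. Over this interval its rent $M\Prb_1(Y\geq k)-ch$ takes exactly the values in $[r_D,r_E]$.
\end{proof}

\section{Proofs for Section~\ref{sec:fixed}}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
Write $V=V^R(\tau)$. Let $\overline V=\tau+\max\{0,S-r_D\}\geq V$ be the payoff of the best constant menu, which has $J=-c\tau$. Once $k_0$ is shown to be finite, $k_0<k_1$ follows from Proposition~\ref{prop:ladder}.

Suppose first that $\overline V=V$. An optimal ladder then uses only actions that maximize $s-r$, which excludes $A_E$ and $A_G$. Being obedient, it is not constant, so it uses both $A_B$ and $A_D$. Hence $k_0$ is finite and $S=r_D$.

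Now suppose that $\overline V>V$. Any obedient mixed menu stays obedient when mixed with the best constant menu, with weight $J/(J+c\tau)$ on the latter. The mixture earns at most $V$ by Step~2 of Section~\ref{sec:proof}. Rearranging, every obedient mixed menu satisfies
\begin{equation}\label{eq:slackcost}
(\overline V-V)\,J\leq c\tau\,(V-\Pi).
\end{equation}

\emph{Uniqueness.} By \eqref{eq:slackcost}, every optimal mixed menu has $J=0$. Sorting it as in Step~1 therefore cannot raise $J$. By the strict form of Lemma~\ref{lem:np}(ii), it already equals a ladder almost everywhere. The average of two different optimal ladders would be an optimal mixed menu with some $\psi_j=1/2$ on an interval, which is impossible.

\emph{The lowest cutoff.} Obedience excludes $k_0=+\infty$. If $k_0=-\infty$, rent is at least $r_D$ at every score. Reassign all scores below some $\kappa<\tau/2$ to $A_B$, and put $p=\Prb_1(X<\kappa)>0$. This lowers $\Pi$ by at most $Sp$ and raises $J$ by at least $r_D(\ell_\tau(\kappa)-1)p$. Since $\ell_\tau(\kappa)\to\infty$ as $\kappa\to-\infty$, the new menu eventually violates \eqref{eq:slackcost}.
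\end{proof}

\section{Proofs for Section~\ref{sec:value}}

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
The bound on $M$ implies Assumption~\ref{as:cap} and gives $b\geq T/2-\log(1-c)$, that is, $\ell_T(b)\leq1-c$. Let $w^*=M\ind_{\{X+Y\geq b\}}$. Let $w$ implement an optimal ladder by paying $0$, $M\ind_{\{Y\geq b_D\}}$, $M\ind_{\{Y\geq b_E\}}$, and $M$ on its four regions. Write $m=h\,\Prb_1(X\notin[k_0,k_2))$ for the expected working time lost to stops. Here $\E_1$ and $\E_0$ refer to working and shirking in both phases.

Payments at stops do not depend on $Y$, so the expected wage bill is $\E_1[w]=\E_1[r]+c(h-m)$. With $d=\E_1[w^*-w]$, it follows that
\[
V^R(\tau)-V^{\NR}=d-m .
\]
Both standards leave the agent indifferent, so $\E_0[w]=\E_0[r]$. Obedience therefore reads $\E_1[w]-\E_0[w]\geq c(T-m)$. Subtract this from $\E_1[w^*]-\E_0[w^*]=cT$ and apply Lemma~\ref{lem:np}(i) to $w/M$:
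\[
cm\ \geq\ d+\E_0[w-w^*]\ >\ \bigl(1-\ell_T(b)\bigr)\,d .
\]
The last inequality is strict because $w$ and $w^*$ differ with positive probability: $w(x,\cdot)$ takes at most four forms, whereas the bar $b-x$ of $w^*(x,\cdot)$ is different for each $x$. Hence $d<cm/(1-\ell_T(b))\leq m$.
\end{proof}

\end{document}
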